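\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,times,hyperref}

\newcommand{\1}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{plain}
\newtheorem{claim}{Claim}[theorem]
\renewcommand{\theclaim}{\arabic{claim}}
\newenvironment{cproof}
{\begin{proof}[Proof of Claim.]\renewcommand{\qedsymbol}{$\Diamond$}}
{\end{proof}}

\title{Packing dijoins by parity rounding of submodular flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

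\begin{abstract}
Let $D=(V,A)$ be a digraph in which every dicut has at least $\tau$ arcs. A \emph{$k$-dijoin} is an arc set that meets every dicut at least $k$ times. Abdi, Cornu\'ejols and Zambelli proved a theorem on submodular flows which, under a connectivity hypothesis on all the cuts of $D$, partitions $A$ into a $k$-arc-connected flip (in particular, a $k$-dijoin) and a $(\tau-k)$-dijoin.

Our first result removes the hypothesis at the cost of a factor of two: $A$ can always be partitioned into a $\lceil k/2\rceil$-dijoin and a $\lceil(\tau-k)/2\rceil$-dijoin. Consequently $D$ has $\lfloor(\tau+2)/4\rfloor$ disjoint dijoins. This improves the bound $\lfloor\tau/6\rfloor$ of Cornu\'ejols, Liu and Ravi towards Woodall's conjecture, and passes the ratio $1/5$ that their method would give under Tutte's $5$-flow conjecture. The proof rests on our second result, a rounding theorem for two supermodular covering systems, in which the factor of two is best possible.

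We also determine exactly how much edge-connectivity is needed if one part is to remain a $k$-arc-connected flip, which answers a question of Abdi, Cornu\'ejols and Zambelli in the negative. For $\tau=2k$, we extend their theorem to well-balanced orientations of arbitrary graphs.

\medskip
\noindent{\bf Keywords:} dijoin, Woodall's conjecture, submodular flows, $k$-arc-connected flip, even subgraph, well-balanced orientation
\end{abstract}

\section{Introduction}\label{sec:intro}

Packing dijoins is one of the basic unsolved problems of Combinatorial Optimization. Woodall~\cite{Woodall} conjectured that a digraph whose directed cuts all have at least $\tau$ arcs contains $\tau$ disjoint arc sets, each meeting every directed cut. The conjecture is open, and its weighted version is false~\cite{Schrijver80}; see Chapter~56 of \cite{Schrijver03} for background and \cite{LS} for a recent account. The problem is closely tied to Graph Orientation, and this paper continues the study of that connection through submodular flows.

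Let $D=(V,A)$ be a digraph, possibly with parallel arcs. Call $U\subseteq V$ \emph{nontrivial} if $U\neq\emptyset,V$. The arcs leaving and entering $U$ form the sets $\delta^+(U)$ and $\delta^-(U)$, and for $J\subseteq A$ we write $d^\pm_J(U):=|J\cap\delta^\pm(U)|$. The edge-connectivity of $D$ always refers to its underlying undirected graph.

\begin{definition}
Let $\cS$ be the family of nontrivial sets $U$ with $\delta^-(U)=\emptyset$. A \emph{dicut} is a set $\delta^+(U)$ with $U\in\cS$. A set $J\subseteq A$ is a \emph{$k$-dijoin} if $d_J^+(U)\geq k$ for all $U\in\cS$, and a \emph{dijoin} is a $1$-dijoin. The set $J$ is a \emph{$k$-arc-connected flip} if, once the arcs of $J$ are reversed, at least $k$ arcs leave every nontrivial set.
\end{definition}

Every $k$-arc-connected flip is a $k$-dijoin. Two sets $U,W\subseteq V$ \emph{cross} if $U\cap W\neq\emptyset$ and $U\cup W\neq V$. A family $\cC$ is a \emph{crossing family} if it contains the union and the intersection of any two members that cross; $\cS$ is an example. A function $f$ on $\cC$ is \emph{crossing submodular} if $f(U\cap W)+f(U\cup W)\leq f(U)+f(W)$ for all such pairs, and \emph{crossing supermodular} if $-f$ is crossing submodular. Our starting point is the following theorem.

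\begin{theorem}[Abdi, Cornu\'ejols and Zambelli~\cite{ACZ}]\label{thm:ACZ}
Let $\tau,k\geq1$ be integers, and suppose that
\begin{equation}\label{eq:hyp}
d_A^+(U)+\left(\tfrac{\tau}{k}-1\right)d_A^-(U)\geq\tau\qquad\text{for every nontrivial }U.
\end{equation}
Let $f:\cC\to\Z$ be crossing submodular on a crossing family $\cC$, with $f(U)\geq\frac k\tau(d_A^+(U)-d_A^-(U))$ for all $U\in\cC$. Then some $k$-arc-connected flip $J$ satisfies $d_J^+(U)-d_J^-(U)\leq f(U)$ for all $U\in\cC$.
\end{theorem}

For $k<\tau$, it follows that under \eqref{eq:hyp} the set $A$ can be partitioned into a $k$-arc-connected flip and a $(\tau-k)$-dijoin. This is a case of the following conjecture, which is implied by Woodall's. As reported in \cite{CLR}, the problem of finding two disjoint $\lfloor\tau/2\rfloor$-dijoins goes back to Kir\'aly~\cite{Kiraly}.

\begin{conjecture}[\cite{ACZ}]\label{conj}
If every dicut has at least $\tau$ arcs and $1\leq k\leq\tau-1$, then $A$ can be partitioned into a $k$-dijoin and a $(\tau-k)$-dijoin.
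\end{conjecture}

The conjecture holds for $k=1$~\cite{AZlatin} and for $\tau$-edge-connected digraphs~\cite{ACZ}. Hypothesis \eqref{eq:hyp} is a severe restriction, however. When $k\geq2$ and $\tau\geq3$, a single vertex of in-degree one and out-degree two violates it.

For arbitrary digraphs, the best bounds we know of are due to Cornu\'ejols, Liu and Ravi~\cite{CLR}. They showed that a nowhere-zero circular $r$-flow in the underlying graph yields two disjoint $\lfloor\tau/r\rfloor$-dijoins, and from these $\lfloor\tau/r\rfloor$ disjoint dijoins. Seymour's theorem~\cite{Seymour} allows $r=6$. Tutte's conjecture would allow $r=5$, and the Petersen graph rules out any smaller value for bridgeless graphs in general.

\paragraph{Main result I.} We show that half of what Conjecture~\ref{conj} predicts holds with no connectivity hypothesis.

\begin{theorem}\label{thm:main}
Let $\tau\geq1$ be an integer, and let $D=(V,A)$ be a digraph in which every dicut has at least $\tau$ arcs.
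\begin{enumerate}[a.]
\item For every $k\in\{0,\ldots,\tau\}$, the set $A$ can be partitioned into a $\lceil k/2\rceil$-dijoin and a $\lceil(\tau-k)/2\rceil$-dijoin.
\item $D$ contains $\lfloor(\tau+2)/4\rfloor$ pairwise disjoint dijoins.
\end{enumerate}
\end{theorem}

For instance, three disjoint dijoins exist as soon as $\tau\geq10$. The proof uses no theorem on nowhere-zero flows, and the dijoins can be found in polynomial time.

\paragraph{Main result II.} Theorem~\ref{thm:main} comes from a general rounding theorem. The method of \cite{ACZ} finds a $0,1$ solution to two submodular flow systems when a cut condition holds on every nontrivial set. For covering constraints on dicuts, we can do without the cut condition if the right-hand sides are halved.

\begin{theorem}\label{thm:round}
Let $D=(V,A)$ be a digraph, and let $g_1,g_2:\cS\to\Z_{\geq0}$ be crossing supermodular. Suppose that some $y\in\R^A$ satisfies
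\begin{equation}\label{eq:frac}
y(\delta^+(U))\geq g_1(U),\qquad(\1-y)(\delta^+(U))\geq g_2(U)\qquad\text{for all }U\in\cS.
\end{equation}
Then $A$ has a partition $(J_1,J_2)$ such that $d^+_{J_i}(U)\geq\frac12 g_i(U)$ for $i=1,2$ and all $U\in\cS$.
\end{theorem}

The constant $\frac12$ cannot be increased (Example~\ref{ex:tight}).

The proof begins as in \cite{ACZ}, with an integral point in the intersection of two base polyhedra. Without a cut condition, this point need not be the net outflow of a $0,1$ vector. Abdi, Dalirrooyfard and Neuwohner~\cite{ADN} met the same obstacle and overcame it by truncating an integral flow to $\{0,1\}$, which preserves covering constraints with right-hand side $1$. The new step here is to take two nonnegative flows, one for each part, and to reduce both modulo $2$. The arcs on which the two parities agree form an even subgraph, and an even subgraph can be halved on all dicuts at once.

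\paragraph{Flips.} Abdi, Cornu\'ejols and Zambelli asked whether $2k$-edge-connectivity, together with all dicuts having at least $\tau$ arcs, suffices for a partition into a $k$-arc-connected flip and a $(\tau-k)$-dijoin~\cite[\S6]{ACZ}. It does not. The next theorem gives the exact trade-off. There is no loss in assuming $\tau\geq\lambda$, since every dicut is a cut.

\begin{theorem}\label{thm:flip}
Let $k\geq2$ and $\tau\geq\lambda\geq2k$ be integers, and put
\[
b:=\tau-\max\left\{k,\ \left\lceil\frac{(k-1)\tau}{\lambda-2}\right\rceil\right\}.
\]
If $D$ is $\lambda$-edge-connected and every dicut has at least $\tau$ arcs, then $A$ can be partitioned into a $k$-arc-connected flip and a $b$-dijoin. For every choice of $k,\lambda,\tau$, the statement fails with $b+1$ in place of $b$.
\end{theorem}

Thus a $(\tau-k)$-dijoin is guaranteed exactly when $\lambda\geq\tau-\tau/k+2$. To obtain bounds that do not depend on connectivity, one has to pass from flips to dijoins, as Theorem~\ref{thm:main} does.

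When $\tau=2k$, hypothesis \eqref{eq:hyp} says that $D$ is $2k$-edge-connected, and it can be dropped by making the conclusion local. Let $\lambda(u,v)$ be the maximum number of edge-disjoint paths between $u$ and $v$ in the underlying graph.

\begin{theorem}\label{thm:wb}
Let $D=(V,A)$ be any digraph. Let $f:\cC\to\Z$ be crossing submodular on a crossing family $\cC$, with $f(U)\geq\frac12(d_A^+(U)-d_A^-(U))$ for all $U\in\cC$. Then there is $J\subseteq A$ such that $d_J^+(U)-d_J^-(U)\leq f(U)$ for all $U\in\cC$ and, after reversing $J$, there are $\lfloor\lambda(u,v)/2\rfloor$ arc-disjoint directed paths from $u$ to $v$ for all distinct $u,v\in V$.
\end{theorem}

This contains both the case $\tau=2k$ of Theorem~\ref{thm:ACZ} and Nash-Williams' strong orientation theorem~\cite{NW}. It is a short consequence of his odd-vertex pairing theorem and the method of \cite{ACZ}.

\paragraph{Outline of the paper.} Theorem~\ref{thm:round} is proved in \S\ref{sec:round}. Its applications, including Theorem~\ref{thm:main}, follow in \S\ref{sec:apps}. Theorems~\ref{thm:flip} and~\ref{thm:wb} are proved in \S\ref{sec:flips}. Algorithms are the subject of \S\ref{sec:complexity}, and \S\ref{sec:open} describes what remains open.

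\section{Parity rounding of two submodular flow systems}\label{sec:round}

For $y\in\R^A$, define $\partial y\in\R^V$ by $\partial y(v):=y(\delta^+(v))-y(\delta^-(v))$. Summing over $v\in U$ gives $\partial y(U)=y(\delta^+(U))-y(\delta^-(U))$. In particular $\partial y(V)=0$, and
\begin{equation}\label{eq:shore}
\partial y(U)=y(\delta^+(U))\qquad\text{for all }U\in\cS.
\end{equation}
Taking $y=\1$ shows that $d_A^+$ is both crossing submodular and crossing supermodular on $\cS$. We write $\chi^J$ for the incidence vector of $J$.

We use two classical results. The first follows from the total dual integrality of the intersection of two base systems.

\begin{theorem}[see \cite{Schrijver03}, Theorem 49.8, and \cite{Frank}, \S14.4]\label{thm:base}
For $i=1,2$, let $f_i:\cC_i\to\Z$ be crossing submodular on a crossing family $\cC_i$ of subsets of $V$. If the system
\[
x(V)=0,\qquad x(U)\leq f_i(U)\quad\text{for all }U\in\cC_i,\ i=1,2,
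\]
has a real solution, then it has an integral solution.
\end{theorem}

\begin{theorem}[see \cite{Schrijver03}, Corollary 11.2f]\label{thm:trans}
Let $x\in\Z^V$ with $x(V)=0$, and let $u\in(\Z_{\geq0}\cup\{+\infty\})^A$. There is $p\in\Z^A$ with $0\leq p\leq u$ and $\partial p=x$ if and only if $x(W)\leq u(\delta^+(W))$ for every nontrivial $W$.
\end{theorem}

The rounding step is the following lemma.

\begin{lemma}\label{lem:parity}
Let $p^1,p^2\in\Z^A_{\geq0}$ satisfy $\partial p^1(v)+\partial p^2(v)\equiv\partial\1(v)\pmod2$ for every $v\in V$. Then $A$ has a partition $(J_1,J_2)$ such that, for all $U\in\cS$,
\[
2d^+_{J_1}(U)\geq d_A^+(U)-p^2(\delta^+(U))\qquad\text{and}\qquad 2d^+_{J_2}(U)\geq d_A^+(U)-p^1(\delta^+(U)).
\]
\end{lemma}

\begin{proof}
Let $O_i$ be the set of arcs $a$ for which $p^i_a$ is odd, and let $H:=A\setminus(O_1\triangle O_2)$.

\begin{claim}
$H$ has a partition $(H_1,H_2)$ with $d^+_{H_1}(U)=d^+_{H_2}(U)$ for all $U\in\cS$.
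\end{claim}
\begin{cproof}
We have $\chi^H\equiv\1-p^1-p^2\pmod 2$. Modulo $2$, the degree of a vertex $v$ in $H$ therefore equals $\partial\1(v)-\partial p^1(v)-\partial p^2(v)$, which is even. Hence $H$ decomposes into cycles of the underlying graph. Traverse each cycle in one direction. Let $H_1$ consist of the arcs traversed forwards, and $H_2$ of those traversed backwards.

Let $U\in\cS$. No arc enters $U$, so a cycle leaves $U$ only by traversing an arc of $\delta^+(U)$ forwards, and enters $U$ only by traversing such an arc backwards. Each cycle leaves $U$ as often as it enters, and the claim follows.
\end{cproof}

Put
\[
J_1:=(O_1\setminus O_2)\cup H_1,\qquad J_2:=(O_2\setminus O_1)\cup H_2.
\]
These sets partition $A$. For $U\in\cS$, Claim~1 gives $d^+_{J_1}(U)-d^+_{J_2}(U)=d^+_{O_1}(U)-d^+_{O_2}(U)$. Adding $d^+_{J_1}(U)+d^+_{J_2}(U)=d^+_A(U)$, we obtain
\[
2d^+_{J_1}(U)=d^+_A(U)+d^+_{O_1}(U)-d^+_{O_2}(U).
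\]
Since $p^2$ is nonnegative and integral, $\chi^{O_2}\leq p^2$. So $d^+_{O_2}(U)\leq p^2(\delta^+(U))$, which proves the first inequality. The second is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
\setcounter{claim}{0}
We first split $\partial\1$ into two integral vectors, then realize each by a flow, and finally apply Lemma~\ref{lem:parity}.

\begin{claim}
There are $x^1,x^2\in\Z^V$ with $x^1+x^2=\partial\1$ such that $x^i(V)=0$ and $x^i(U)\geq g_i(U)$ for $i=1,2$ and all $U\in\cS$.
\end{claim}
\begin{cproof}
Let $\cC_1:=\{V\setminus U:U\in\cS\}$ and $f_1(W):=-g_1(V\setminus W)$. Two sets cross if and only if their complements do, so $\cC_1$ is a crossing family and $f_1$ is crossing submodular. Let $\cC_2:=\cS$ and $f_2(U):=d_A^+(U)-g_2(U)$, which is also crossing submodular. For these choices, the system in Theorem~\ref{thm:base} is equivalent to
\[
x(V)=0,\qquad g_1(U)\leq x(U)\leq d_A^+(U)-g_2(U)\quad\text{for all }U\in\cS.
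\]
By \eqref{eq:frac} and \eqref{eq:shore}, the vector $\partial y$ is a solution. Hence there is an integral solution $x^1$. Put $x^2:=\partial\1-x^1$. Then $x^2(V)=0$, and $x^2(U)=d_A^+(U)-x^1(U)\geq g_2(U)$ for all $U\in\cS$.
\end{cproof}

\begin{claim}
For $i=1,2$, there is $p^i\in\Z^A_{\geq0}$ with $\partial p^i=x^i$.
\end{claim}
\begin{cproof}
Apply Theorem~\ref{thm:trans} with all capacities infinite. We need $x^i(W)\leq0$ for every nontrivial $W$ with $\delta^+(W)=\emptyset$. For such a set, $V\setminus W\in\cS$, so $x^i(W)=-x^i(V\setminus W)\leq-g_i(V\setminus W)\leq0$.
\end{cproof}

As $\partial p^1+\partial p^2=\partial\1$, Lemma~\ref{lem:parity} applies and gives a partition $(J_1,J_2)$. For $U\in\cS$, using \eqref{eq:shore},
\[
2d^+_{J_1}(U)\geq d_A^+(U)-p^2(\delta^+(U))=\partial\1(U)-x^2(U)=x^1(U)\geq g_1(U).
\]
In the same way, $2d^+_{J_2}(U)\geq g_2(U)$.
\end{proof}

\begin{example}\label{ex:tight}
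Let $V=\{s_1,s_2,t_1,t_2\}$. Take arcs $a_1=s_1t_1$ and $a_2=s_2t_2$, a set $P$ of $m$ parallel arcs from $s_1$ to $t_2$, and $m$ parallel arcs from $s_2$ to $t_1$. Let $p^i:=(m+1)\chi^{\{a_i\}}$, and let $g_i(U):=\partial p^i(U)$ for $U\in\cS$. These functions are nonnegative, integral and modular. Since $\partial p^1+\partial p^2=\partial\1$, the vector $y=p^1$ satisfies \eqref{eq:frac}.

Now $g_1(\{s_1\})=g_2(V\setminus\{t_2\})=m+1$, and the corresponding dicuts are $P\cup\{a_1\}$ and $P\cup\{a_2\}$. Every partition $(J_1,J_2)$ of $A$ therefore satisfies
\[
d^+_{J_1}(\{s_1\})+d^+_{J_2}(V\setminus\{t_2\})\leq m+2.
\]
Letting $m\to\infty$ shows that no constant larger than $\frac12$ works in Theorem~\ref{thm:round}.
\end{example}

\section{Applications of Theorem~\ref{thm:round}, and proof of Theorem~\ref{thm:main}}\label{sec:apps}

\paragraph{First application.} For functions defined on $\cS$, Theorem~\ref{thm:ACZ} has the following counterpart, in which \eqref{eq:hyp} is required only on dicuts.

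\begin{corollary}\label{cor:f}
Let $\tau\geq1$ and $0\leq k\leq\tau$ be integers, and suppose that every dicut of $D$ has at least $\tau$ arcs. Let $f:\cS\to\Z$ be crossing submodular, with $\frac k\tau d_A^+(U)\leq f(U)\leq d_A^+(U)$ for all $U\in\cS$. Then some $\lceil k/2\rceil$-dijoin $J$ satisfies $d_J^+(U)\leq\frac12(f(U)+d_A^+(U))$ for all $U\in\cS$.
\end{corollary}

\begin{proof}
The functions $g_1:=k$ and $g_2:=d_A^+-f$ are nonnegative, integral and crossing supermodular on $\cS$, and $y=\frac k\tau\1$ satisfies \eqref{eq:frac}. Let $(J_1,J_2)$ be given by Theorem~\ref{thm:round}, and put $J:=J_1$. For $U\in\cS$, the integer $d_J^+(U)$ is at least $k/2$ and at most $d_A^+(U)-\frac12g_2(U)=\frac12(f(U)+d_A^+(U))$.
\end{proof}

\paragraph{Second application.} Constant right-hand sides give the partition into two dijoins of high multiplicity.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
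Apply Theorem~\ref{thm:round} with $g_1:=k$, $g_2:=\tau-k$ and $y:=\frac k\tau\1$. Condition \eqref{eq:frac} holds because every dicut has at least $\tau$ arcs. The two parts meet every dicut at least $k/2$ and $(\tau-k)/2$ times respectively, and these bounds may be rounded up.
\end{proof}

\paragraph{Third application.} To pass from two $t$-dijoins to $t$ dijoins, we pair out-arborescences with in-arborescences. This idea is due to Shepherd and Vetta~\cite{SV}, and the following form of it is from \cite{CLR}. We include the proof. It uses Edmonds' theorem~\cite{Edmonds}: if at least $t$ arcs enter every nonempty vertex set not containing $r$, then there are $t$ arc-disjoint spanning out-arborescences rooted at $r$.

\begin{lemma}[\cite{SV,CLR}]\label{lem:pair}
If $D$ has two disjoint $t$-dijoins, then it has $t$ pairwise disjoint dijoins.
\end{lemma}

\begin{proof}
Let $J_1,J_2$ be disjoint $t$-dijoins, and fix $r\in V$. Form a digraph $D_i$ on $V$ from $t$ copies of every arc of $A$ and one reversed copy of every arc of $J_i$. At least $t$ arcs of $D_i$ enter every nontrivial set $U$. Indeed, if $U\notin\cS$, then the $t$ copies of some arc of $A$ enter $U$. If $U\in\cS$, then the arcs of $D_i$ entering $U$ are exactly the reversed copies of the arcs in $J_i\cap\delta^+(U)$.

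By Edmonds' theorem, $D_1$ has $t$ arc-disjoint spanning out-arborescences rooted at $r$. Let $S_j\subseteq J_1$ consist of the arcs whose reversed copies lie in the $j$th of them. Such an arborescence enters every nontrivial set not containing $r$, so $S_j$ meets $\delta^+(U)$ whenever $U\in\cS$ and $r\notin U$.

Applying Edmonds' theorem to the reverse of $D_2$ shows that $D_2$ has $t$ arc-disjoint spanning in-arborescences rooted at $r$. Each enters every nontrivial set containing $r$. As before, we obtain disjoint sets $T_1,\ldots,T_t\subseteq J_2$, each meeting $\delta^+(U)$ whenever $U\in\cS$ and $r\in U$. The sets $S_j\cup T_j$, for $j=1,\ldots,t$, are pairwise disjoint dijoins.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Use part (a) with $k=\lfloor\tau/2\rfloor$. Both parts are $t$-dijoins for $t=\lceil k/2\rceil=\lfloor(\tau+2)/4\rfloor$, and Lemma~\ref{lem:pair} finishes the proof.
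\end{proof}

\section{Arc-connected flips}\label{sec:flips}

After the arcs of $J$ are reversed, the number of arcs leaving $U$ is $d_A^+(U)-\partial\chi^J(U)$. Both proofs in this section use the following case of the second main theorem of \cite{ACZ}.

\begin{lemma}[\cite{ACZ}]\label{lem:ACZ}
Let $\cC_1$ be the family of all nontrivial sets, and let $\cC_2$ be a crossing family. Let $f_i:\cC_i\to\Z$ be crossing submodular for $i=1,2$, with $f_1\leq d_A^+$. If some $y\in\R^A$ satisfies $\partial y(U)\leq f_i(U)$ for $i=1,2$ and all $U\in\cC_i$, then so does $\chi^J$ for some $J\subseteq A$.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:base} gives $x\in\Z^V$ with $x(V)=0$ and $x(U)\leq f_i(U)$ for $i=1,2$ and all $U\in\cC_i$. Since $f_1\leq d_A^+$, Theorem~\ref{thm:trans} with $u=\1$ gives $J$ with $\partial\chi^J=x$.
\end{proof}

\subsection{The exact trade-off}

The existence part of Theorem~\ref{thm:flip} is the argument of \cite{ACZ} with a different fractional point. The matching construction shows that this point is optimal.

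\begin{proof}[Proof of Theorem~\ref{thm:flip}]
Let $\theta:=\max\{\frac k\tau,\frac{k-1}{\lambda-2}\}$. Then $\theta\leq\frac12$ and $b=\lfloor(1-\theta)\tau\rfloor$. We apply Lemma~\ref{lem:ACZ} with $f_1:=d_A^+-k$ on all nontrivial sets, $f_2:=d_A^+-b$ on $\cS$, and $y:=\theta\1$.

The inequality $\partial y(U)\leq f_1(U)$ says that $(1-\theta)d_A^+(U)+\theta d_A^-(U)\geq k$. If $d_A^+(U)=0$, then $\delta^-(U)$ is a dicut, and the left side is at least $\theta\tau\geq k$. Otherwise, the left side equals
\[
\theta\,(d_A^+(U)+d_A^-(U))+(1-2\theta)\,d_A^+(U)\ \geq\ \theta\lambda+1-2\theta\ \geq\ k.
\]
For $U\in\cS$, we have $(1-\theta)d_A^+(U)\geq(1-\theta)\tau\geq b$, that is, $\partial y(U)\leq f_2(U)$. The set $J$ provided by the lemma is a $k$-arc-connected flip, and $A\setminus J$ is a $b$-dijoin.

To show that $b$ is best possible, take a directed cycle $v_1\cdots v_\tau v_1$, further vertices $t_1,\ldots,t_{\lambda-2}$, and an arc $v_it_j$ for every $i$ and $j$. Call these last arcs \emph{spokes}.

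Every set in $\cS$ contains the whole cycle and omits some $t_j$, so every dicut has at least $\tau$ arcs. The digraph is also $\lambda$-edge-connected. A cut that separates two vertices of the cycle contains two arcs of the cycle and a spoke at each $t_j$. Any other cut separates some $t_j$ from the cycle, and so contains at least $\tau\geq\lambda$ spokes.

Let $J$ be a $k$-arc-connected flip. After reversing $J$, the in-degrees of $v_1,\ldots,v_\tau$ sum to at least $k\tau$. The arcs of the cycle contribute exactly $\tau$ to this sum, so $J$ contains at least $(k-1)\tau$ spokes. Hence some $t_j$ is incident with at least $\lceil(k-1)\tau/(\lambda-2)\rceil$ arcs of $J$. It is also incident with at least $k$ arcs of $J$, because its new out-degree is at least $k$. Therefore $A\setminus J$ contains at most $b$ of the $\tau$ arcs in the dicut $\delta^-(t_j)$.
\end{proof}

For $\lambda=2k$ we get $b=\lfloor\tau/2\rfloor$. So the question of \cite{ACZ} has a negative answer for all $k\geq2$ and $\tau>2k$. The first case, $k=2$ and $\tau=5$, is a directed $5$-cycle joined to two sinks. In the remaining cases the answer is positive. For $k=1$ this is shown in \cite{ACZ}. For $\tau\leq2k$ it follows from Nash-Williams' orientation theorem, because the complement of a $k$-arc-connected flip is again one.

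\subsection{Well-balanced orientations}

Let $G$ be the underlying graph of $D$, and write $d_G(U):=d_A^+(U)+d_A^-(U)$. For nontrivial $U$, let $R(U):=\max\{\lambda(u,v):u\in U,\,v\notin U\}$.

\begin{theorem}[Nash-Williams~\cite{NW}; see \cite{Frank}, \S9.8]\label{thm:pairing}
The vertices of odd degree in $G$ can be partitioned into pairs so that, for every nontrivial $U$, the number $d_M(U)$ of pairs with exactly one vertex in $U$ satisfies
\[
d_M(U)\leq d_G(U)-2\lfloor R(U)/2\rfloor.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:wb}]
Fix such a pairing, and for nontrivial $U$ define
\[
f_1(U):=\tfrac12\left(d_A^+(U)-d_A^-(U)+d_M(U)\right).
\]
Both $d_G(U)$ and $d_M(U)$ have the parity of the number of odd-degree vertices in $U$, so $f_1$ is integral. It is crossing submodular, since $d_A^+-d_A^-$ is modular and $d_M$ is the cut function of a graph. By Theorem~\ref{thm:pairing},
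\[
f_1(U)\leq d_A^+(U)-\lfloor R(U)/2\rfloor\leq d_A^+(U).
\]
Lemma~\ref{lem:ACZ} therefore applies with $f_2:=f$ and $y:=\frac12\1$. The resulting set $J$ satisfies the constraints of $f$. After reversing $J$, at least $d_A^+(U)-f_1(U)\geq\lfloor R(U)/2\rfloor$ arcs leave each nontrivial $U$. Menger's theorem gives the required paths.
\end{proof}

\section{Discussion on computational complexity}\label{sec:complexity}

Suppose that $g_1$ and $g_2$ in Theorem~\ref{thm:round} are given by value oracles. An arc inside a strongly connected component lies in no dicut, so we may contract these components and assume that $D$ is acyclic. The polyhedron in Claim~1 of the proof is then bounded, because every coordinate of $x$ is a difference $x(U)-x(U')$ with $U,U'\in\cS\cup\{\emptyset,V\}$.

The family $\cS$ is described by the reachability relation of $D$, and is well-provided in the sense of \cite[\S5]{ACZ}. The same holds for the family of complements. By the results of that section, a vertex $x^1$ of the polyhedron can be computed in oracle strongly polynomial time, and this vertex is integral. Each of $p^1,p^2$ takes one maximum flow computation, and Lemma~\ref{lem:parity} needs only a cycle decomposition. The partition in Theorem~\ref{thm:round} can thus be found in oracle strongly polynomial time.

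In Theorem~\ref{thm:main} the functions $g_1,g_2$ are constant, and disjoint arborescences can be found in polynomial time (see Chapter~53 of \cite{Schrijver03}). Both parts of that theorem are therefore algorithmic.

\section{Open questions and concluding remarks}\label{sec:open}

Theorem~\ref{thm:main} falls short of Conjecture~\ref{conj} by a factor of two, and of Woodall's conjecture by a factor of four. We have not settled either. Even the case $\tau=4$, $k=2$ of Conjecture~\ref{conj} is left open, as our argument gives two disjoint $2$-dijoins only for $\tau\geq6$. By Lemma~\ref{lem:pair}, Conjecture~\ref{conj} would give $\lfloor\tau/2\rfloor$ disjoint dijoins.

Example~\ref{ex:tight} shows that an arbitrary pair $x^1,x^2$ cannot be rounded with a smaller loss. In that example, however, \eqref{eq:frac} has no solution in $[0,1]^A$, whereas in Theorem~\ref{thm:main} it has one. Can the constant $\frac12$ in Theorem~\ref{thm:round} be improved when $y\in[0,1]^A$?

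A second question comes from Lemma~\ref{lem:parity}, which needs only a congruence where we supplied an equation. For which constants $c$ does every digraph with minimum dicut size $\tau$ have $p^1,p^2\in\Z^A_{\geq0}$ that satisfy the congruence, with $p^i(C)\leq|C|-\lfloor c\tau\rfloor$ for $i=1,2$ and every dicut $C$? We have shown that $c=\frac12$ works. Any larger value would raise the ratio $\frac14$ in Theorem~\ref{thm:main}(b) to $\frac c2$.

Finally, Theorem~\ref{thm:main} extends to positive integer arc weights by taking parallel arcs. The proof does not allow arcs of weight zero, since these could end up in the even subgraph $H$. So it does not answer the question of Shepherd and Vetta~\cite{SV}, whether every weighted digraph with minimum dicut weight $\tau$ packs $\Omega(\tau)$ dijoins.

\end{document}
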